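\documentclass[epj,a4paper]{svjour}
\usepackage{amsmath}
\begin{document}

\title{Buried and surface-bound steps on soft crystals of arbitrary symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
We study steps on crystals whose elastocapillary length $d_0$ exceeds the step height. Nozi\`eres, Pistolesi and Balibar found that such a step is a dislocation buried at the depth $d_0$, assuming isotropic elasticity and a Burgers vector normal to the facet. We solve the problem for arbitrary anisotropy and arbitrary Burgers vector. Burial is not universal: in the soft limit it is decided by one number $\kappa\ge1$, with a threshold at $\kappa=2$, and the step energy is proportional to $\min(\kappa,2)$. We obtain the step interaction, the energy of vicinal surfaces and their roughening temperatures in both regimes. In the original model we explain why the depth is exactly $d_0$, for steps of any shape, and we prove that at small tilt the regular array is the ground state among all positions and depths of parallel steps. The $(1,1,2)$ facets of $Ia3d$ lyotropic crystals lie beyond the threshold unless their anisotropy is appreciable. Their steps should stay at the surface, a picture which is also consistent with the observed number of facets.
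}
\maketitle

\section{Introduction}
\label{sec1}

A step on a facet costs both surface energy and elastic energy. The balance between them is set by a length $d_0$, the product of the surface tension $\gamma$ and an elastic compliance. In an isotropic medium with shear modulus $\mu$ and Poisson ratio $\sigma$, $d_0=(1-\sigma)\gamma/\mu$. A crystal is soft when $d_0$ exceeds the step height $a$. Nozi\`eres, Pistolesi and Balibar (NPB) \cite{NPB} showed that a step then sinks to the depth $d_0$ as an edge dislocation, with an energy
\begin{equation}
\beta_0=\frac{\mu a^2}{4\pi(1-\sigma)}\left[\Gamma+\ln\frac{2d_0}{r_0}\right],
\label{beta0}
\end{equation}
where $r_0$ is a core radius and $\Gamma$ is Euler's constant. From this they accounted for the many facets of the lyotropic crystals of Pieranski et al.\ \cite{Pieranski}.

Their calculation assumes that the medium is isotropic, that the Burgers vector is normal to the facet, and that the steps of a vicinal surface are equally spaced at a common depth. They noted that the second assumption fails in the experiment, and they left open the reason why their result is so simple. Here we remove the first two assumptions, prove the third in their model at small tilt, and supply that reason.

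Anisotropy and the direction of the Burgers vector combine into one number $\kappa$, defined in Eq.~(\ref{defs}). For $d_0\gg a$ we find three cases:

\noindent (i) $\kappa=1$, the smallest possible value. The step is buried at a depth of order $d_0$. The model of NPB belongs to this case.

\noindent (ii) $1<\kappa<2$. The step is still buried, and the coefficient of the logarithm in its energy is multiplied by $\kappa$.

\noindent (iii) $\kappa>2$. The step stays at the surface, \emph{however soft the crystal is}. It is nevertheless broad, and the factor $\kappa$ is replaced by $2$.

Several related problems have been solved. Lej\v cek and Oswald \cite{Lejcek} showed that surface tension can repel a dislocation in a smectic. Edge dislocations near boundaries with their own tension and stiffness have been treated in isotropic media \cite{Dai,Grekov,Lu}. In anisotropic media the image force is known for free and clamped boundaries \cite{BL,TB}, and near a slipping boundary its sign is known to depend on the Burgers vector \cite{Dundurs,Ting}. Our problem reduces to a free boundary at large depth and to a rigid slipping one at small depth. Neither limit contains a length, so that the depth and energy of a step require the crossover between them.

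Section \ref{sec2} deals with one step and Section \ref{sec3} with interactions. In Section \ref{sec4} we calculate the energy of a vicinal surface and identify its ground state. Roughening temperatures follow in Section \ref{sec5}, and Section \ref{sec6} returns to the experiment. The elastic algebra and one technical estimate are in the appendices.

\section{Depth and energy of an isolated step}
\label{sec2}

The crystal fills $z<0$ and is linearly elastic, with any positive definite tensor of moduli. As in \cite{NPB}, the surface costs $\gamma$ times its area, that is $\frac12\gamma(\partial_xu_z)^2$ at small slope, and wave numbers are cut off at $1/r_0$, with $r_0\sim a$. A step along $y$ is a perfect dislocation at a depth $h$. Its Burgers vector $\mathbf b$ is any lattice vector with $b_z=a$. We look for equilibrium, so that $h$ may adjust by climb if necessary.

Two $3\times3$ matrices of Stroh's theory \cite{Stroh,Ting} describe the medium. Apply to the bare surface a force density $\mathbf Fe^{ikx}$, with $k>0$. The displacement of the surface and the traction at the depth $h$ are
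\begin{equation}
\mathbf u=Y\mathbf F/k,\qquad \sigma_{iz}=[P(kh)\mathbf F]_i .
\label{YP}
\end{equation}
Here $Y$ is a constant positive Hermitian matrix, and $P(t)=e^{-tM}$ decays exponentially. Let $\chi={\rm Re}\,Y$ and $L=\chi^{-1}$; $L$ is the usual matrix of dislocation energy factors. We define
\begin{equation}
d_0=\gamma\chi_{zz},\quad
\beta_*=\frac{a^2}{4\pi\chi_{zz}},\quad
\kappa=\frac{\chi_{zz}\,\mathbf b\cdot L\mathbf b}{a^2}.
\label{defs}
\end{equation}
The Cauchy--Schwarz inequality gives $\kappa\ge1$, with equality only if $\mathbf b$ is parallel to $\chi\hat{\mathbf z}$.

Reciprocity reduces the elastic problem to the single vector $\mathbf v(t)=P(t)^\dagger\mathbf b$. We show in Appendix \ref{appA} that the energy per unit length is
\begin{align}
\beta(h)&=\beta_*\int_0^{1/r_0}\frac{dk}{k}\,G(k),\label{betah}\\
G(k)&=\kappa-\frac{\chi_{zz}}{a^2}\,\mathbf v^\dagger L\mathbf v
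+\frac{2kd_0}{1+kd_0}\,\varphi(kh),
\label{G}
\end{align}
where $\mathbf v=\mathbf v(kh)$ and $\varphi(t)=|v_z(t)|^2/a^2$. The three terms come from the infinite medium, the free surface and capillarity.

Set $\lambda=h/d_0$. For $h\gg r_0$, the substitution $t=kh$ gives
\begin{align}
\beta/\beta_*&=\kappa\ln(d_0/r_0)+\Phi(\lambda)+{\rm const},\nonumber\\
\Phi(\lambda)&=\kappa\ln\lambda+2\int_0^\infty\frac{\varphi(t)\,dt}{t+\lambda}.
\label{Phi}
\end{align}
The error stays bounded down to $h=r_0$. The function $\varphi$ is smooth, decays exponentially and satisfies $\varphi(0)=1$. Hence
\begin{equation}
\Phi(\lambda)=
\begin{cases}
(\kappa-2)\ln\lambda+O(1),&\lambda\le1,\\
\kappa\ln\lambda+O(1),&\lambda\ge1 .
\end{cases}
\label{Phiasym}
\end{equation}
Finally, for $h\le r_0$ we have $\mathbf v=\mathbf b+O(kh)$, so that
\begin{equation}
G(k)=\frac{2kd_0}{1+kd_0}+O(kh)
\label{Gbound}
\end{equation}
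and $\beta/\beta_*=2\ln(d_0/r_0)+O(1)$.

If $\kappa<2$, $\Phi$ tends to $+\infty$ at both ends. The step is buried at a depth $\lambda d_0$, where $\lambda$ depends only on $\mathbf b/a$ and on the ratios of the moduli. If $\kappa>2$, the absolute minimum lies at $h=O(r_0)$, and we call the step surface-bound. In every case
\begin{equation}
\boxed{\;\beta=\beta_*\left[\min(\kappa,2)\,\ln\frac{d_0}{r_0}+O(1)\right]\;}
\label{main}
\end{equation}
where the remainder is bounded as $d_0/r_0\to\infty$.

Equation (\ref{main}) is our central result. Its meaning is simple. At distances smaller than $d_0$, tension keeps the surface flat but lets it slide. A dislocation at the surface therefore pays nothing for the tangential part of $\mathbf b$, and pays twice for the normal part. A buried one pays once for the whole of $\mathbf b$. A surface-bound step is quite different from a sharp ledge of energy $\gamma a$. Its slope has the Fourier transform $a/(1+|k|d_0)$, so it spreads over a width $d_0$ and its slope remains small.

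For an isotropic medium the threshold can be established without the limit $d_0/r_0\to\infty$. With $\tau=b_x/a$, Appendix \ref{appA} gives
\begin{align}
\kappa&=1+\tau^2+(1-\sigma)\,b_y^2/a^2,\nonumber\\
\varphi(t)&=\left[(1+t)^2+\tau^2t^2\right]e^{-2t}.
\label{iso}
\end{align}
For $h\gg r_0$, Eq.~(\ref{betah}) reduces to an exponential integral:
\begin{align}
\frac{\beta(h)}{\beta_*}={}&\kappa\left[\Gamma+\ln\frac{2h}{r_0}\right]+(1+\tau^2)(1-\lambda)\nonumber\\
&+2\left[(1-\lambda)^2+\tau^2\lambda^2\right]e^{2\lambda}E_1(2\lambda).
\end{align}
For $\kappa=\lambda=1$ this is Eq.~(\ref{beta0}). To locate the equilibria, differentiate (\ref{Phi}) and put $t=\lambda s$:
\begin{equation}
\lambda\Phi'(\lambda)=\kappa-2\int_0^\infty\frac{\varphi(\lambda s)}{(1+s)^2}\,ds .
\label{force}
\end{equation}
The weight $(1+s)^{-2}$ has unit integral. If $|\tau|\le1$, then
\[
\varphi'(t)=-2te^{-2t}\left[1-\tau^2+(1+\tau^2)t\right]<0 ,
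\]
and (\ref{force}) increases strictly from $\kappa-2$ to $\kappa$. If $|\tau|>1$, comparison with the case $\tau=1$ gives $2\varphi\le2+2(\tau^2-1)e^{-2}<\kappa$, and (\ref{force}) is always positive. Thus $\Phi$ has a stationary point if and only if
\begin{equation}
b_x^2+(1-\sigma)\,b_y^2<a^2 .
\label{criterion}
\end{equation}
That point is unique and stable. When (\ref{criterion}) fails, there is not even a metastable buried state, for any $\gamma$. At $\lambda=1$ the right side of (\ref{force}) is at least $\kappa-1-\tau^2/2$, so any tilt of $\mathbf b$ reduces the depth below $d_0$. The depth goes continuously to zero at the threshold, which for an edge dislocation is a tilt of $45^\circ$.

Let $b_\parallel$ be the tangential part of the shortest Burgers vector with $b_z=a$. For $0\le\sigma\le1/2$, the following conclusions hold for every step direction:
\begin{center}
\begin{tabular}{lcl}
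facet & $b_\parallel^2/a^2$ & step\\ \hline
simple cubic $(0,0,1)$ & $0$ & buried\\
fcc $(1,1,1)$, bcc $(1,1,0)$ & $1/2$ & buried\\
bcc $(0,0,1)$ & $2$ & surface-bound\\
bcc $(1,1,2)$ & $7/2$ & surface-bound
\end{tabular}
\end{center}

\section{Interactions between steps}
\label{sec3}

For two identical steps at the same depth and a distance $d$ apart, each Fourier mode is weighted by $|1+e^{ikd}|^2$. Their interaction is
\begin{equation}
\epsilon_{12}(d)=2\beta_*\int_0^\infty\frac{dk}{k}\,G(k)\cos kd .
\label{pair}
\end{equation}
Its tail is fixed by small $k$. Let $C$ be the stiffness of a thin free plate parallel to the facet, defined by $\sigma_{ix}=C_{ij}\partial_xu_j$ when $\sigma_{iz}=0$. It is symmetric, and its $z$ row vanishes. Appendix \ref{appA} gives
\begin{align}
G&=\frac{2\chi_{zz}}{a^2}\left[k(\gamma a^2+h\,\mathbf b\cdot C\mathbf b)-k^2\,\mathbf D\cdot\chi\mathbf D\right]+O(k^3),\nonumber\\
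\mathbf D&=\gamma a\,\hat{\mathbf z}+h\,C\mathbf b .
\label{smallk}
\end{align}
Integrating (\ref{pair}) by parts, we obtain
\begin{equation}
\epsilon_{12}=\frac{\mathbf D\cdot\chi\mathbf D}{\pi d^2}+O(d^{-4}).
\label{dipole}
\end{equation}
Distant identical steps repel in every crystal. The law has the form found by Marchenko and Parshin \cite{MP}, with a force dipole which is now known explicitly. For a buried step $h\sim d_0$, and the tangential part of $\mathbf D$ is as important as the capillary part.

For surface-bound steps, up to core corrections, Eq.~(\ref{Gbound}) gives at all distances
\begin{equation}
\epsilon_{12}=4\beta_*\int_0^\infty\frac{s\,e^{-sd/d_0}}{1+s^2}\,ds ,
\label{pairbound}
\end{equation}
after a rotation of the contour to imaginary $k$. This is a convex repulsion, independent of $b_\parallel$.

In the rest of this section we take the model of NPB: an isotropic medium and $\mathbf b=a\hat{\mathbf z}$. They found by calculation that every Fourier mode is optimal at the same depth $d_0$. The reason is that at this depth the problem becomes one of electrostatics. Put $\bar z=z+h$. Any harmonic function $\Psi$ generates the classical elastic solution \cite{Green}
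\begin{align*}
2\mu\,\mathbf u_\parallel&=\nabla_\parallel\left[\bar z\,\partial_z\Psi+(1-2\sigma)\Psi\right],\\
2\mu\,u_z&=\bar z\,\partial_z^2\Psi-2(1-\sigma)\,\partial_z\Psi,\\
\sigma_{\parallel z}&=\bar z\,\nabla_\parallel\partial_z^2\Psi,\qquad
\sigma_{zz}=\bar z\,\partial_z^3\Psi-\partial_z^2\Psi .
\end{align*}
Let $\Psi$ be the potential of a sheet of charge in the plane $\bar z=0$, the surface $z=0$ being grounded. Across the sheet, $\mathbf u_\parallel$ and the tractions are continuous, while $u_z$ jumps in proportion to the charge density. We choose this jump to be the height of the terraces, which may have any shape. At the surface $\partial_z^2\Psi=-\nabla_\parallel^2\Psi=0$. The shear stress therefore vanishes there, and
\begin{equation}
\sigma_{zz}=-h\,\nabla_\parallel^2\partial_z\Psi=\frac{\mu h}{1-\sigma}\,\nabla_\parallel^2u_z .
\end{equation}
This is Laplace's law exactly when $h=d_0$. Moreover $\sigma_{\parallel z}$ vanishes on the sheet, so that no step feels a vertical force. \emph{Every pattern of steps, straight or curved, is in vertical equilibrium at the depth $d_0$.} The factor $1-e^{-2kd_0}$ found by NPB represents the sheet and its electrostatic image.

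Equilibrium does not imply minimum energy. Two steps at the depth $d_0$ have an energy which diverges as $d\to0$, whereas it stays finite if their depths differ. A close pair thus prefers different depths, and we must allow each step its own $h_i$.

Write $t=kh$, $t'=kh'$, $\alpha=kd_0$ and $K(t)=(1+|t|)e^{-|t|}$. The extension of (\ref{G}) to two depths is (Appendix \ref{appA})
\begin{align}
G(t,t')&=G^0(t,t')+\frac{2\alpha}{1+\alpha}K(t)K(t'),\label{G2}\\
G^0(t,t')&=K(t-t')-(1+t+t'+2tt')\,e^{-t-t'}.\nonumber
\end{align}
The kernel $G^0$ is positive, in the sense of quadratic forms, because it gives the elastic energy of a mode when $\gamma=0$. For $r_0\to0$ the energy of $N$ parallel steps of the same sign is
\begin{align}
\frac{E-N\beta_0}{\beta_*}&=\sum_if(h_i)+\sum_{i\ne j}V(x_i-x_j;h_i,h_j),\label{EN}\\
V(x;h,h')&=\int_0^\infty\frac{dk}{k}\,G(kh,kh')\cos kx ,\nonumber
\end{align}
with $f(h)=\Phi(h/d_0)-\Phi(1)\ge0$. When $h=h'=d_0$, $V$ equals $V_0(x)=\frac12\ln(1+4d_0^2/x^2)$.

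Two identities follow from (\ref{G2}) by substitution. For $t\le t'$,
\begin{equation}
G=(1-e^{-2t})K(t'-t)+\frac{2(\alpha-t)}{1+\alpha}\,e^{-t}K(t').
\label{I1}
\end{equation}
With $s=t-\alpha$ and $s'=t'-\alpha$,
\begin{align}
G={}&(1-e^{-2\alpha})K(t-t')\nonumber\\
&+e^{-2\alpha}\Big[G^0(s,s')+\frac{2\alpha}{1+\alpha}\,ss'e^{-s-s'}\Big].
\label{I2}
\end{align}
Furthermore $K(t)=\langle\cos t\xi\rangle$, where $\xi$ is a random variable with density $2/[\pi(1+\xi^2)^2]$. Multiplying a Fourier transform by $K(k\zeta)$ thus replaces a function $W(x)$ by the average
\begin{equation}
W^{\zeta}(x)=\langle W(x+\xi\zeta)\rangle .
\end{equation}

Call a step deep if $h\ge d_0$, and shallow otherwise. For two deep steps $s,s'\ge0$, and (\ref{I2}) reads
\begin{equation}
V=V_0^{\,h-h'}+R ,
\label{deep}
\end{equation}
where $R$ is a positive kernel and $R(0;h,h)=f(h)$. The self-energies of the deep steps are just the diagonal terms which complete the sum $\sum_{i,j}R\ge0$.

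If the upper member of a pair is shallow, we use (\ref{I1}). The factors $(1-e^{-2kh})/k$, $K$, $e^{-kh}$ and
\[
\frac1{1+kd_0}=\int_0^\infty e^{-s}e^{-skd_0}\,ds
\]
are all transforms of positive measures, so that $V>0$. Inserting both facts in (\ref{EN}), we conclude that
\begin{equation}
E>N\beta_0\qquad(N\ge2)
\end{equation}
for all positions and depths. No bunch of steps, however it is stacked, costs less than isolated steps.

\section{Energy and ground state of a vicinal surface}
\label{sec4}

In any crystal, a regular array of identical steps with period $d$ has the energy $\beta(h)+\sum_{m\ge1}\epsilon_{12}(md)$ per step. We denote it by $\beta_d$. Poisson's formula and (\ref{smallk}) give
\begin{equation}
\beta_d=\frac{\gamma a^2+h\,\mathbf b\cdot C\mathbf b}{2d}
+\beta_*\sum_{\nu=1}^{d/2\pi r_0}\frac{G(2\pi\nu/d)}{\nu}.
\label{array}
\end{equation}
The first term contains the mean tilt of the surface and the mean strain of the layer above the dislocations. At small step density $n=1/d$, we sum (\ref{dipole}) and find the energy per unit area
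\begin{equation}
U=n\beta_d=n\beta+\frac{\pi}{6}\,(\mathbf D\cdot\chi\mathbf D)\,n^3+o(n^3).
\label{U}
\end{equation}
The shift of the depth with $n$ does not affect these terms, since $\beta(h)$ is stationary.

For surface-bound steps, let $\eta=d/(2\pi d_0)$ and $\Lambda=\ln(d_0/r_0)$, with the core energy absorbed in $r_0$. The summand in (\ref{array}) is $2/(\nu+\eta)$, and for $d,d_0\gg r_0$
\begin{equation}
\beta_d=2\beta_*\left[\Lambda+\ln\eta-\frac1{2\eta}-\psi(\eta)\right],
\label{arraybound}
\end{equation}
where $\psi$ is the digamma function.

Is the regular array the best one? We compare it with all periodic arrangements of $N$ parallel steps in a length $Nd$, for arbitrary $N$. In the sums below, $i$ runs over one period and $j$ over all steps. Let $W$ be an even potential, convex for $x>0$, and label points $X_i$ of a line in increasing order. The mean of $X_{i+m}-X_i$ is $md$, so Jensen's inequality gives the classical bound \cite{Ventevogel}
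\begin{equation}
\sum_{i\ne j}W(X_i-X_j)\ge2N\sum_{m\ge1}W(md).
\label{Jensen}
\end{equation}
By (\ref{pairbound}), steps bound to the surface are equally spaced.

Buried steps can move in two dimensions, and their interaction is not convex. However, we may project them on a line along a direction of slope $\xi$. We apply (\ref{Jensen}) to the points $X_i=x_i+\xi h_i$, and then average over $\xi$:
\begin{equation}
\sum_{i\ne j}W^{h_i-h_j}(x_i-x_j)\ge2N\sum_{m\ge1}W(md).
\label{proj}
\end{equation}
Writing an anisotropic potential as an average of one-dimensional ones is an idea used by Carrillo and Shu \cite{CS} for continuous densities. In that setting Mora, Rondi and Scardia \cite{MRS} had proved that like edge dislocations form a wall. Equation (\ref{proj}) applies to discrete steps, and it is an equality for the regular array.

We draw two conclusions for the energy (\ref{EN}).

\noindent (i) \emph{At every density, the regular array at the depth $d_0$ has the lowest energy among all arrangements of deep steps.} Indeed $V_0$ is convex, and (\ref{deep}) and (\ref{proj}) give
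\begin{equation}
E/N\ge\beta_0+2\beta_*\sum_{m\ge1}V_0(md).
\label{GS}
\end{equation}

\noindent (ii) \emph{There is a pure number $m_*$ such that, for $d\ge m_*d_0$, the bound (\ref{GS}) holds with no restriction on the positions or the depths.} The shallow steps are handled in Appendix \ref{appB}.

The vicinal energy calculated by NPB is thus the exact minimum over arrangements of parallel steps, in a finite range of angles around the facet. We have not evaluated $m_*$, and we have no proof for denser arrangements containing shallow steps.

\section{Roughening of vicinal facets}
\label{sec5}

A vicinal facet with interplanar spacing $a_p$ roughens at $k_BT_R=(2/\pi)\,a_p^2\sqrt{\det\gamma_{ij}}$, where $\gamma_{ij}$ is the surface stiffness \cite{FW}. Like NPB we use the unrenormalized stiffness, and write
\begin{equation}
k_BT_R=\frac2\pi\,\gamma a_p^2\,\overline T_R .
\end{equation}
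At small tilt, $\gamma_{ij}$ is the Hessian of $U$ with respect to the slope, whose polar coordinates are $an$ and the step direction $\theta$. Hence
\begin{equation}
a^4\det\gamma_{ij}=U_{nn}\Big(\frac{U_n}{n}+\frac{U_{\theta\theta}}{n^2}\Big)-\Big(\partial_n\frac{U_\theta}{n}\Big)^2 .
\label{Hess}
\end{equation}
Consider an array of identical steps, in a direction where $\beta(\theta)$ is smooth and $\beta+\beta_{\theta\theta}>0$. Inserting (\ref{U}) gives
\begin{equation}
\overline T_R(n\to0)=\frac{\sqrt{\pi(\beta+\beta_{\theta\theta})\,\mathbf D\cdot\chi\mathbf D}}{\gamma a^2}.
\label{TR0}
\end{equation}
If all moduli are divided by a common factor, $\chi$ and the depth of a buried step are multiplied by it. The dipole $\mathbf D$ is unchanged, and $\beta$ is divided by that factor apart from its logarithm. The cancellation of the elastic modulus from $T_R$, noticed by NPB, therefore holds for every symmetry and Burgers vector.

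For surface-bound steps on an isotropic medium we can treat any $d/d_0$. We neglect the angular dependence of the core energy and write (\ref{arraybound}) as $\beta_d=\beta_*B(\eta)$. Then $U_n=\beta_*(B-\eta B')$ and $U_{nn}/n=\beta_*(2\pi d_0)^2\eta^4B''$. Since $2\pi d_0\beta_*=\gamma a^2/2$, Eq.~(\ref{Hess}) yields
\begin{align}
\overline T_R^{\,2}={}&\left[\Lambda+\ln\eta-1-\eta^{-1}-\psi(\eta)+\eta\psi'(\eta)\right]\nonumber\\
&\times\left[-\eta^4\psi''(\eta)-\eta^2-\eta\right].
\label{TRbound}
\end{align}
Thus $\overline T_R\to1$ for $d\ll d_0$, and $\overline T_R\to\sqrt{\Lambda/2}$ for $d\gg d_0$. For very soft crystals the latter value is $\sqrt2$ times that of NPB.

\section{Application to lyotropic crystals}
\label{sec6}

The crystals of Pieranski et al.\ have the symmetry $Ia3d$, whose lattice is bcc. Let $A$ be the side of the cubic cell. Steps on the main $(1,1,2)$ facets have the height $a=A/\sqrt6$. No lattice vector is shorter than $A\sqrt3/2$, so that $b_\parallel^2\ge\frac72a^2$, with equality for $\mathbf b=\frac A2(1,-1,1)$. In isotropic elasticity,
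\begin{equation}
\kappa\ge1+\tfrac72(1-\sigma)\ge\tfrac{11}{4}.
\end{equation}
The criterion (\ref{criterion}) fails for every step direction and every Poisson ratio. A perfect dislocation carrying one step has no buried equilibrium under these facets.

This conclusion survives moderate anisotropy. Let $Z\ge1$ be the ratio of the two shear moduli of the cubic crystal. Its elastic energy lies between that of an isotropic medium, with the same bulk modulus and the smaller shear modulus, and $Z$ times that energy. The minimum principle for the loaded half space gives $\chi_{\rm iso}/Z\le\chi\le\chi_{\rm iso}$, whence $\kappa\ge\kappa_{\rm iso}/Z$. If that medium has $\sigma=1/3$, then $\kappa>2$ at least for $Z<5/3$.

The comparison with experiment should therefore use (\ref{TRbound}). We keep the parameters of \cite{NPB}: $a=48.2$ \AA, $d_0=3.46\,a$, $d_0/r_0=4$ and $2\gamma a^2/\pi k_B=26800$ K. The last facet seen at 293 K is $(9,8,15)$, and the next would be $(10,9,17)$. Their tilts from $(1,1,2)$ have tangents $\sqrt{11}/47$ and $\sqrt{11}/53$, which gives
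\begin{center}
\begin{tabular}{lcccc}
facet & $a_p$ (\AA) & $\eta$ & $\overline T_R^{\,2}$ & $T_R$ (K)\\ \hline
$(9,8,15)$ & 6.13 & 0.65 & $0.344\,(\Lambda+0.47)$ & 347\\
$(10,9,17)$ & 5.44 & 0.74 & $0.362\,(\Lambda+0.38)$ & 273
\end{tabular}
\end{center}
The first is smooth at room temperature and the second is rough, as observed. This remains true for $d_0/r_0$ between about 2.5 and 5. Since $d_0/a$ is not large, core corrections may be appreciable, and the temperatures are only estimates.

The buried model gave 364 K and 287 K \cite{NPB}, so that counting facets does not distinguish the two structures. The step profile would. Both slopes have the tail $ad_0/\pi x^2$, but that of the buried step is a Lorentzian, while that of the surface-bound step has a logarithmic peak at its centre.

\appendix
\section{The anisotropic elastic problem}
\label{appA}

We create the dislocation by a displacement jump across the plane $z=-h$. With the convention $g(k)=\int g(x)e^{-ikx}dx$, the jump (upper side minus lower side) is $\mathbf j=\mathbf b/ik$. Mode energies are to be integrated with $\pi^{-1}\int_0^\infty dk$.

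The elastic equations are real and invariant under inversion. An upper half space is therefore described by the complex conjugates $\bar Y$ and $\bar P$. In an infinite medium, let $\mathbf T$ be the traction on the cut. The lower side moves by $Y\mathbf T/k$ and the upper side by $-\bar Y\mathbf T/k$, so that
\begin{equation}
\mathbf T=-\tfrac12kL\,\mathbf j .
\end{equation}
The energy of the mode is $-\frac12\mathbf j^\dagger\mathbf T$. On a parallel plane the traction is $P\mathbf T$ below the cut and $\bar P\mathbf T$ above it. Reciprocity between jumps on two planes then requires
\begin{equation}
\bar PL=LP^\dagger,\qquad \bar ML=LM^\dagger .
\label{recip}
\end{equation}

To free the plane $z=0$ we apply to it the force $-\bar P\mathbf T$, with $P=P(kh)$. The traction on the cut becomes $(1-P\bar P)\mathbf T$. By (\ref{recip}), the energy and the surface displacement are
\begin{align}
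E^{\rm el}&=\tfrac14k\,\mathbf j^\dagger(L-PLP^\dagger)\,\mathbf j,\label{Eel}\\
\mathbf u^{\rm el}&=-(\bar Y+Y)\bar P\,\mathbf T/k=P^\dagger\mathbf j .
\end{align}
The Laplace force changes the normal displacement from $u_z^{\rm el}$ to $u_z$. This costs the elastic energy $k|u_z-u_z^{\rm el}|^2/2\chi_{zz}$, with no cross term because the previous state has no surface traction. Adding $\frac12\gamma k^2|u_z|^2$ and minimizing, as in \cite{NPB}, we get
\begin{equation}
u_z=\frac{u_z^{\rm el}}{1+kd_0},\qquad
E^{\rm cap}=\frac{\gamma k^2|u_z^{\rm el}|^2}{2(1+kd_0)} .
\label{Ecap}
\end{equation}
The sum of (\ref{Eel}) and (\ref{Ecap}) gives (\ref{betah}) and (\ref{G}). For two cuts with $t\le t'$, the same steps replace the matrix in (\ref{Eel}) by $P(t'-t)L-P(t')LP(t)^\dagger$ in the cross term, and the displacements $u_z^{\rm el}$ add.

We next expand at small $k$. Hooke's law, solved for $\partial_z\mathbf u$, gives $\sigma_{ix}=C_{ij}\partial_xu_j+C'_{ij}\sigma_{jz}$ with real $C$ and $C'$. Together with (\ref{YP}) and the equilibrium condition $\partial_z\sigma_{iz}=-ik\sigma_{ix}$, this yields
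\begin{equation}
M=CY-iC' .
\end{equation}
The vector $\mathbf m=M^\dagger\mathbf b$ thus has the real part $\mathbf m_1=\chi C\mathbf b$. Using $\mathbf v=e^{-tM^\dagger}\mathbf b$ and (\ref{recip}),
\begin{align*}
\mathbf v^\dagger L\mathbf v={}&\mathbf b\cdot L\mathbf b-2t\,\mathbf b\cdot L\mathbf m_1\\
&+t^2\left[\mathbf m^\dagger L\mathbf m+{\rm Re}\,(\mathbf m^TL\mathbf m)\right]+O(t^3).
\end{align*}
The bracket equals $2\,\mathbf m_1\cdot L\mathbf m_1=2\,C\mathbf b\cdot\chi C\mathbf b$. Likewise $|v_z|^2=a^2-2ta(\chi C\mathbf b)_z+O(t^2)$. Substitution in (\ref{G}) gives (\ref{smallk}).

In an isotropic medium $\chi={\rm diag}(1-\sigma,1,1-\sigma)/\mu$. The load $\mathbf F$ produces the Airy function $k^{-2}[-F_z+kz(iF_x+F_z)]e^{kz+ikx}$, and an antiplane stress $F_ye^{kz+ikx}$. Hence
\begin{equation}
P(t)=e^{-t}\begin{pmatrix}1-t&0&it\\0&1&0\\it&0&1+t\end{pmatrix},
\end{equation}
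from which (\ref{iso}) and (\ref{G2}) follow.

\section{Arrays containing shallow steps}
\label{appB}

We prove statement (ii) of Section \ref{sec4}, in units where $d_0=1$. The constants $c_1,c_2,\dots$ are positive and independent of $x$, $h$, $h'$, $d$ and the length $\ell$ introduced below. For each step set $\tilde h=\max(h,1)$ and $\rho=\tilde h-h$, so that $\rho=0$ for deep steps.

We use two auxiliary potentials. The first, $W$, equals $V_0$ for $|x|\ge d$ and continues along its tangents for $|x|<d$. It is convex for $x>0$, and $0\le W\le\min(V_0,6/d^2)$. The second is
\begin{equation}
p(x)=\frac{24}{\ell}\int_0^\infty\!k^2e^{-k\ell}\cos kx\,dk=48\,\frac{\ell^2-3x^2}{(\ell^2+x^2)^3}.
\end{equation}
It is a positive kernel, with $p\le p(0)=48/\ell^4$ everywhere and $p\le-48/x^4$ for $|x|\ge2\ell$.

We shall show that if $\ell$ is large enough, and then $d$ is large enough, every pair with $h<1$ and $h\le h'$ satisfies
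\begin{equation}
V(x;h,h')\ge W^{\tilde h'-1}(x)+\rho\rho'\,p(x)
\label{key}
\end{equation}
for all $x$. Let
\[
\Delta=V(x;h,h')-V(x;1,\tilde h') .
\]
By (\ref{I1}), the subtracted term is $V_0^{\tilde h'-1}\ge W^{\tilde h'-1}$. We distinguish three regions.

\noindent (i) \emph{The second step is very deep.} For $t\le t'$, Eq.~(\ref{G2}) can be written
\[
G=2e^{-t'}\Big[(1+t')\Big(\cosh t-\frac{K(t)}{1+k}\Big)-t\sinh t\Big].
\]
When $t$ goes from $k$ to $kh$, the inner parenthesis and $t\sinh t$ both change by $k^2(h^2-1)+O(k^3)$. For $h'\ge1$ it follows that
\[
\Delta=\int_0^\infty k^2e^{-kh'}\left[h'g_1(k)+g_2(k)\right]\cos kx\,dk ,
\]
where $g_1$, $g_2$ and their first four derivatives are $O(e^{2k})$ on $k\ge0$, uniformly in $h$. Take $h'\ge4$ and use $kh'$ as the variable. The amplitude has zero slope at the origin, so four integrations by parts give
\[
|\Delta|\le c_1\,h'^2/(x^2+h'^2)^2 .
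\]
On the other hand, $V_0-W\ge1/2$ on $|x|\le1$ as soon as $d\ge5$. The density of $\xi$ then gives
\[
(V_0-W)^{h'-1}(x)\ge c_2\,h'^3/(x^2+h'^2)^2 .
\]
Thus (\ref{key}) holds for $h'\ge h_*=\max(4,c_1/c_2)$.

\noindent (ii) \emph{$h'\le h_*$ and $|x|\ge2\ell$.} In the expansion of (\ref{G2}) in powers of $k$, the coefficient of $k^2$ is $-2$. That of $k^4$ is
\begin{align*}
q&=-\tfrac23+w(h)+w(h')-2(1-h^2)(1-h'^2),\\
w(h)&=\tfrac13(1-h)^2(1+2h).
\end{align*}
Repeated integration by parts gives
\[
V=2/x^2+6q/x^4+r(x;h,h') .
\]
The remainder $r$ and its derivatives of order up to two in $(h,h')$ are $O(x^{-6})$, uniformly on $0\le h\le h'\le h_*$. By (\ref{I1}), the gradient of $G$ in $(h,h')$ vanishes at $(1,1)$ for every $k$. The same is therefore true of $V$, $q$ and $r$. Taylor's formula now gives, for $h'\ge1$,
\[
\Delta\ge\frac{2\rho^2+24\rho(h'-1)}{x^4}-c_3\,\frac{\rho^2+\rho(h'-1)}{x^6},
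\]
and for $h'<1$, where $\rho'\le\rho$,
\[
\Delta\ge\frac{2\rho^2-48\rho\rho'}{x^4}-c_3\,\frac{\rho^2}{x^6}.
\]
If $8\ell^2\ge c_3$, we have $\Delta\ge-48\rho\rho'/x^4\ge\rho\rho'p(x)$ in both cases, and (\ref{key}) follows.

\noindent (iii) \emph{$h'\le h_*$ and $|x|\le2\ell$.} Both terms of (\ref{I1}) contribute positively to $V$. The first gives $\frac12\ln(1+4h^2/x^2)$. The second gives $2\pi(1-h)$ times a fixed mixture of Lorentzians. Each is convolved with probability distributions of width at most $h_*$. Using the first term for $h\ge1/2$ and the second for $h<1/2$, we get $V\ge c_4/(1+x^2)$. Hence (\ref{key}) holds provided
\[
\frac{c_4}{1+4\ell^2}\ge\frac{48}{\ell^4}+\frac{6}{d^2},
\]
which is true for $\ell$ large and then $d$ large.

It remains to control the self-energies. Equation (\ref{force}) shows that $f$ decreases strictly on $(0,1]$, with $f(1)=f'(1)=0$ and $f''(1)>0$. Hence $f\ge c_5\rho^2$, and we also require $48/\ell^4\le c_5$. We now insert (\ref{deep}) and (\ref{key}) in (\ref{EN}), with $x_{ij}=x_i-x_j$:
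\begin{align*}
\frac{E-N\beta_0}{\beta_*}\ge{}&\sum_{i\ne j}W^{\tilde h_i-\tilde h_j}(x_{ij})
+\sum_{i,j\ \rm deep}R(x_{ij};h_i,h_j)\\
&+\sum_{i,j}\rho_i\rho_j\,p(x_{ij})
+\sum_{i\ \rm shallow}\left[f(h_i)-\rho_i^2\,p(0)\right].
\end{align*}
The last three sums are nonnegative. By (\ref{proj}), the first is at least $2N\sum_mW(md)=2N\sum_mV_0(md)$. This is (\ref{GS}), and the lower limit imposed on $d$ does not depend on $N$.

\end{document}
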